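# Pfaffian factorization in Wilson random matrix theory for an arbitrary Wilson term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg showed that the unquenched correlation functions of the Hermitian and the non-Hermitian Wilson random matrix are Pfaffians when the two blocks that break chiral symmetry are Gaussian. We remove this assumption in the microscopic limit. The blocks $A,B$ may be any deterministic Hermitian matrices that obey the power counting of the $\epsilon$-regime. We derive the exact joint eigenvalue distribution for fixed $A,B$. We then prove that every microscopic limit is Pfaffian, with kernels given by explicit contour integrals of the single function $F(u)=u^\nu\lim\det(1+uA)\det(1+B/u)$. The statistics of Gaussian blocks are recovered when $\|A\|,\|B\|\to0$. For the non-Hermitian matrix this condition is also necessary, so all other Wilson terms lead to further universality classes.

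## 1. Introduction

Wilson random matrix theory (RMT) [1, 2] describes the low modes of the lattice Dirac operator by
$$D_{\rm W}=\begin{pmatrix}A&W\\-W^\dagger&B\end{pmatrix},\qquad D_5=\gamma_5D_{\rm W}.$$
The Hermitian blocks $A$ and $B$ represent the Wilson term. They are usually taken to be Gaussian, and the microscopic spectrum is expected not to depend on this choice [3].

For Gaussian blocks, Akemann and Nagao [3] found the quenched Pfaffian correlations of $D_5$ and their microscopic limit for index $\nu=0,1$. Kieburg [4] obtained the Pfaffian factorization for both matrices, every index and dynamical quarks, and identified the kernels with two-flavor partition functions. Correlations of $D_5$ were derived from the chiral Lagrangian in [5], and the microscopic densities of $D_{\rm W}$ were worked out in [6].

Less is known for other Wilson terms. Kieburg, Mielke and Splittorff [7] showed that general weak perturbations broaden the zero modes in a universal way. Alpan and Kozhan [8] computed the joint density when $A$ has rank one and $B=0$.

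We assume only that $\operatorname{tr}A$, $\operatorname{tr}A^2$, $\operatorname{tr}B$ and $\operatorname{tr}B^2$ stay bounded. This is the counting $m\sim a^2\sim1/n$ of the $\epsilon$-regime. Our main result, Theorem 2, determines all subsequential microscopic limits of $D_5$ and $D_{\rm W}$, for every index and every even number of flavors, including the chiralities of the real modes. All of them are Pfaffian.

Several ingredients come from earlier work. The Harish-Chandra–Itzykson–Zuber (HCIZ) integral [9] was applied to $D_5$ in [3]. The functions $\lim\det(1+uA)$ label the ergodic invariant measures on infinite Hermitian matrices [10]. Schur's Pfaffian was applied to $\beta=2$ ensembles in [11], and our kernels resemble those of Pfaffian Schur processes [12]. The duality $\alpha\leftrightarrow1/\alpha$ used below is familiar from chaotic scattering [13].

In Section 2 we derive the joint distribution. The kernels are constructed in Section 3. Section 4 contains the main result and its consequences, and we conclude in Section 5. The estimates are proved in the appendices.

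## 2. The joint probability density for fixed diagonal blocks

Let $A$ and $B$ be fixed Hermitian matrices of sizes $p$ and $q=p+\nu$. Let $W$ have independent centered complex Gaussian entries with $\mathbb E|W_{ij}|^2=1/n$. With $\gamma_5=\operatorname{diag}(1_p,-1_q)$ we treat both matrices at once:
$$D=\begin{pmatrix}A&W\\-\sigma W^\dagger&\sigma B\end{pmatrix}=\begin{cases}D_{\rm W},&\sigma=+1,\\ D_5,&\sigma=-1.\end{cases}$$
Formulas are written for $\nu\ge0$. For $\nu<0$ the two blocks exchange roles. We put $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and $\|\cdot\|$ and $\|\cdot\|_2$ denote the operator and Hilbert–Schmidt norms.

For $\eta>0$ and real $x$, the matrix $\gamma_5(D_{\rm W}+i\eta\gamma_5-x)$ has positive imaginary part. Hence $D_{\rm W}+i\eta\gamma_5$ has no real eigenvalue. Scaling $W$ to zero shows that it has $p$ eigenvalues in the upper half-plane and $q$ in the lower one. We mark their limits as $\eta\downarrow0$ by r and l, respectively. By first order perturbation theory, a simple real eigenvalue is marked r exactly when its eigenvector has positive chirality. These are the marks of [4], and the spectrum of $D_{\rm W}$ always includes them.

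Replacing $A,B$ by independent Haar conjugates $\tilde A,\tilde B$ does not change the law of the spectrum. Let $D^{\rm b}$ be the part of the conjugated matrix consisting of the $2\times2$ blocks on the indices $\{i,p+i\}$, $i\le p$, and the last $\nu\times\nu$ block. Let $\mathcal R$ be the product of all differences between eigenvalues of distinct blocks. Let $\mathcal O$ be the sum of the squared moduli of the discarded entries of $\tilde A$ and $\tilde B$.

**Theorem 1.** *For every polynomially bounded measurable function $\Phi$ of the spectrum,*
$$\mathbb E\,\Phi(D)=C_{p,q}\,\mathbb E\big[\Phi(D^{\rm b})\,\mathcal R\,e^{-\sigma n\mathcal O/2}\big],\qquad C_{p,q}^{-1}=\sigma^{p\nu}n^{-p(q-1)}p!\prod_{i=0}^{p-1}i!\,(i+\nu)!.\tag{2.1}$$

### 2.1 Proof for $D_5$

Both sides define measures with Gaussian tails, so it suffices to consider symmetric polynomials $\Phi$. Put $\Psi(x)=\Delta(x)\Phi(x)e^{-n\sum x_i^2/2}$. In this proof, proportionality constants do not depend on $A,B,\Phi$.

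By the HCIZ formula, the matrix Fourier transform of the invariant function $\Psi/\Delta$ is proportional to $\hat\Psi/\Delta$. Integration over $W$ restricts the Fourier variable to block diagonal matrices. Thus
$$\int dW\,\frac\Psi\Delta(D)\propto\mathbb E\int d\alpha\,d\beta\;\hat\Psi(\alpha,\beta)\frac{\Delta(\alpha)^2\Delta(\beta)^2}{\Delta(\alpha,\beta)}\,e^{i\sum\alpha_i\tilde A_{ii}-i\sum\beta_j\tilde B_{jj}}.\tag{2.2}$$
Up to sign, the quotient is the Cauchy–Vandermonde determinant with rows $(\alpha_i-\beta_j)^{-1}$, $i\le p$, and $\beta_j^i$, $0\le i<\nu$. Since $\hat\Psi$ is antisymmetric, all terms of its Laplace expansion are integrable and contribute equally. We may therefore replace the quotient by
$$\Delta(\beta_{p+1},\dots,\beta_q)\prod_{i\le p}(\alpha_i-\beta_i)^{-1}.$$

Now read (2.2) backwards, with $(p,q)=(1,1)$ for each pair $(\alpha_i,\beta_i)$ and with $(0,\nu)$ for the remaining variables. This gives
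$$\int dW\,\Phi(D)e^{-n\operatorname{tr}D^2/2}\propto\mathbb E\int\prod_i d^2W_{ii}\;\Phi(D^{\rm b})\,\mathcal R\,e^{-n\operatorname{tr}(D^{\rm b})^2/2}.$$
Multiplying by $e^{n\operatorname{tr}A^2/2+n\operatorname{tr}B^2/2}$ yields (2.1) up to the constant. At $A=B=0$ we have $\mathcal R=\Delta(\lambda)^2\prod(\sigma\lambda_i)^\nu$ with $\lambda_i=|W_{ii}|^2$, and the Laguerre integral gives $C_{p,q}$.

### 2.2 Proof for $D_{\rm W}$

Let $\Phi$ be a polynomial in the sums $\sum_{\rm r}e^{\kappa z}$ and $\sum_{\rm l}e^{\kappa z}$, $\kappa\in\mathbb R$, over the eigenvalues with the given mark. Replace $(A,B)$ by $(tA+i\eta,tB-i\eta)$ and $\mathcal O$ by $t^2\mathcal O$, where
$$|\operatorname{Im}t|\max(\|A\|,\|B\|)<\operatorname{Re}\eta .$$
In this convex domain neither $D$ nor $D^{\rm b}$ has a real eigenvalue. If we mark eigenvalues by their half-plane, both sides of (2.1) are holomorphic in $(t,\eta)$.

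For imaginary $t$ and real $\eta$, the matrix $D/i$ is of type $D_5$, and the marks are the signs of its eigenvalues. Then (2.1) holds by Section 2.1, because $\mathcal R$ acquires the factor $(-1)^{p\nu}$. Hence it holds in the whole domain. Set $t=1$ and let $\eta\downarrow0$.

It remains to see that these $\Phi$ determine the two measures. Both are supported on spectra that are invariant under conjugation and lie in a fixed vertical strip. There the sums over *all* eigenvalues are bounded and real, and they separate unmarked spectra. By the monotone class theorem we may multiply $\Phi$ by any bounded measurable function of the unmarked spectrum. Each unmarked spectrum has finitely many markings, and these are separated by $\sum_{\rm r}e^{\kappa z}$, $\kappa\in\mathbb Q$. Disintegration completes the proof. ∎

## 3. Construction of the kernels and some of their properties

Let $n\to\infty$ with $\nu$ fixed and $p-n$ bounded. We call the sequence of Wilson terms *admissible* if, locally uniformly in $u\in\mathbb C$,
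$$\det(1+uA)\to F_{\rm r}(u),\qquad\det(1+uB)\to F_{\rm l}(u).\tag{3.1}$$
Then the traces of $A,A^2,B,B^2$ converge. Conversely, if they are bounded, every subsequence has an admissible subsequence, by Montel's theorem and
$$|\det(1+uA)|\le\exp\big(\operatorname{Re}u\operatorname{tr}A+\tfrac12|u|^2\operatorname{tr}A^2\big).\tag{3.2}$$
The zeros of $F_{\rm r}$ are the numbers $-1/\alpha$, where $\alpha$ runs through the nonzero limiting eigenvalues of $A$. The Wilson term is *subcritical* if $\lim\|A\|<1$ and $\lim\|B\|<1$. We put
$$F(u)=u^\nu F_0(u),\qquad F_0(u)=F_{\rm r}(u)F_{\rm l}(1/u),$$
$$\check u=\sigma/u,\qquad s(u)=u+\check u,\qquad d(u)=u-\check u,\qquad S(u,v)=\frac{u-v}{uv-\sigma}.$$

### 3.1 The fermionic partition functions

For $z=\operatorname{diag}(z_1,\dots,z_k)$ let
$$Z_k(z)=\int_{{\rm U}(k)}dU\,\det F(U)\,e^{-\operatorname{tr}z\,s(U)},\qquad N_k=n^{-pk}\prod_{i=0}^{k-1}\frac{(p+i)!}{i!}.$$
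Define $\ell_-(x)=x^2/2$ and $\ell_+(x)=\int_0^{|x|}(\sqrt{t^2+4}-t)\,dt$.

**Lemma 1.** *For admissible Wilson terms, locally uniformly in $z$,*
$$\sigma^{qk}N_k^{-1}\,\mathbb E\prod_{f=1}^k\det(D-z_f/n)\to Z_k(z).$$
*If $|z_f|\le3$ and $\operatorname{Im}z_f=O(1/n)$, then for every $\varepsilon>0$*
$$\Big|\mathbb E\prod_f\det(D-z_f)\Big|\le C_\varepsilon N_k\exp\Big(n\sum_f\big[\ell_\sigma(|z_f|)+\varepsilon|z_f|\big]\Big).\tag{3.3}$$
*The constant depends on $A,B$ only through bounds on the four traces.*

The proof is in Appendix A.1. Weyl's integration formula and the HCIZ formula give, for $\rho<1$,
$$\Delta(z)Z_k(z)=\prod_{i=0}^{k-1}i!\oint_{|u_f|=\rho}\prod_f\frac{du_f}{2\pi iu_f}F(u_f)e^{-z_fs(u_f)}\prod_{f<g}S(u_f,u_g).\tag{3.4}$$
Here one shrinks the unit circles before expanding $\det[e^{-z_fs(u_g)}]$.

For measures $\mu,\mu'$ in the $u$-plane we write
$$\langle\mu,\mu'\rangle=\iint S\,d\mu\,d\mu',\qquad\langle\mu_1\cdots\mu_{2m}\rangle=\operatorname{Pf}\big[\langle\mu_i,\mu_j\rangle\big].$$
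Schur's identity [14] states that, for an even number of variables,
$$\operatorname{Pf}[S(u_i,u_j)]=\prod_{i<j}S(u_i,u_j).\tag{3.5}$$
For an odd number we add a point mass $\delta_*$ at $u_*=\sqrt\sigma$, for which $S(u,u_*)=1/u_*$.

### 3.2 The weights

Let the Wilson term be subcritical. The products
$$M_{\rm r}(s)=F_{\rm r}(u)F_{\rm r}(\check u),\qquad M_{\rm l}(s)=F_{\rm l}(1/u)F_{\rm l}(1/\check u)$$
are entire functions of $s=s(u)$. They are the limits of $\det(1+\sigma A^2+sA)$ and $\det(1+\sigma B^2+\sigma sB)$.

Let $X$ consist of $k$ columns of a Haar unitary matrix, and let $A_c=X^\dagger AX$. Write $X=G(G^\dagger G)^{-1/2}$ with $G$ standard Gaussian, so that $G^\dagger G/n\to1$. For diagonal $\Lambda$,
$$\mathbb E\,e^{i\operatorname{tr}\Lambda G^\dagger AG+it\|AG\|_2^2}=\prod_j\det(1-i\Lambda_jA-itA^2)^{-1}.$$
By (3.1), the pair $(nA_c,n\|AX\|_2^2)$ therefore converges in law, for every admissible $A$.

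In the subcritical case we weight the limit by the limit of $e^{-\sigma n\|AX\|_2^2}$. This gives a finite invariant measure on $k\times k$ matrices with Laplace transform $\prod_j1/M_{\rm r}(s_j)$. Its diagonal entries have the product measure $w_{\rm r}^{\otimes k}$. Treating $\sigma B$ in the same way, we get
$$\int e^{-sx}w_{\rm r}(x)\,dx=\frac1{M_{\rm r}(s)},\qquad\int e^{-sx}w_{\rm l}(x)\,dx=\frac1{M_{\rm l}(s)}.$$
We write measures as densities throughout. By the HCIZ formula, the eigenvalue density of the weighted $\nu\times\nu$ corner of $n\sigma\tilde B$ is proportional to
$$\Delta(x)\det[\partial^{\,i-1}w_{\rm l}(x_j)].\tag{3.6}$$

The next lemma, proved in Appendix A.2, justifies the weighting at finite $n$. Put $h_+=\ell_+$ and $h_-(x)=x^2$. Then $\ell_\sigma(a+b)\le h_\sigma(a)+h_\sigma(b)$, since $\ell_+$ is concave and increasing on $[0,\infty)$.

**Lemma 2.** *Let $a_i$ be the eigenvalues of any block diagonal part of $A_c$, and*
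$$Y=n\Big[-\sigma\|AX\|_2^2+\frac\sigma2\Big(\|A_c\|_2^2+\sum a_i^2\Big)+\sum\big(h_\sigma(a_i)+\varepsilon|a_i|\big)\Big].$$
*For small $\varepsilon>0$, the moments $\mathbb Ee^{(1+\varepsilon)Y}$ are bounded in $n$. The same holds for $B$.*

Let $z,z'$ be the eigenvalues of a $2\times2$ block with diagonal $a,b$ and determinant $ab+\sigma\lambda$. They are ordered as (r, l) if $\sigma=1$ and decreasingly if $\sigma=-1$. The two-point weight $\Omega(z,z')$ is the image of
$$\frac{w_{\rm r}(a)w_{\rm l}(b)\,da\,db\,d\lambda}{z-z'},\qquad\lambda>0.$$
For real eigenvalues, $a$ lies between them if $\sigma=-1$, and beyond $z$ if $\sigma=1$. Put
$$T(x,y)=\int_0^\infty w_{\rm r}(x+\tau)w_{\rm l}(y-\tau)\,d\tau,\qquad w=w_{\rm r}*w_{\rm l}.$$
The Jacobian cancels $|z-z'|$, and we obtain
$$\begin{aligned}\sigma=-1:\quad&\Omega(x,y)-\Omega(y,x)=T(y,x)-T(x,y),\\ \sigma=+1:\quad&\Omega(x,y)=T(x,y)-1_{x<y}\,w(x+y)&&\text{for real pairs},\\&\Omega=-2i\,w(2x)\,dx\,dy&&\text{for pairs }x\pm iy,\ y>0.\end{aligned}\tag{3.7}$$
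For $\operatorname{Re}\tau<\operatorname{Re}t$ inside the strip of convergence,
$$\iint e^{-\tau x-ty}\,T(x,y)\,dx\,dy=\frac1{M_{\rm r}(\tau)M_{\rm l}(t)(t-\tau)}.\tag{3.8}$$

### 3.3 The contour integrals

Suppose only that $F(\pm1)\ne0$. The entire function $M(s)=F(u)F(\check u)$ has real zeros. Choose $c>1+\sigma$ such that none lies in $|\operatorname{Re}s|\le c$, and then $\rho<1$ such that $|\operatorname{Re}s(u)|<c$ on $|u|=\rho$. The contours
$$\mathcal C_{\rm r}=\{|v|<1:\operatorname{Re}s(v)=-c\},\qquad\mathcal C_{\rm l}=\{|v|>1:\operatorname{Re}s(v)=c\}$$
are oriented by increasing $\operatorname{Im}s$. We define the measures
$$\psi(z)=F(u)e^{-zs(u)}\frac{du}{2\pi iu}\ \text{ on }|u|=\rho,\qquad\beta_{\rm r/l}(x)=\frac{e^{xs(v)}}{F(\check v)}\frac{dv}{2\pi iv}\ \text{ on }\mathcal C_{\rm r/l}.\tag{3.9}$$

The modulus of a limit of real-rooted polynomials is nondecreasing in $|\operatorname{Im}s|$, so the integrands below grow at most polynomially in $s$. Pairings with $\beta_{\rm r/l}(x)$ are therefore well defined as distributions in $x$. By (3.4),
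$$\langle\psi(z),\psi(z')\rangle=(z-z')Z_2(z,z')$$
is the two-flavor partition function.

Return to the subcritical case. Let $\psi_0$ and $\beta_{0,\rm r/l}$ denote (3.9) with $F_0$ in place of $F$. The function $H(u)=F_{\rm r}(u)/F_{\rm l}(\sigma u)$ is holomorphic and zero-free in $|u|\le1/\rho$, and
$$F_0/M_{\rm l}=H(u),\qquad F_0/M_{\rm r}=1/H(\check u).$$
For $t$ outside the ellipse $s(\{|u|=\rho\})$, let $v_t$ solve $s(v_t)=t$ with $|v_t|<\rho$. Consider the measures on $|u|=\rho$ whose densities with respect to $du/(2\pi iu)$ are
$$\mathsf R_t=\frac{H(u)}{s(u)-t},\qquad\mathsf L_t=\frac1{H(\check u)(t-s(u))}.$$

**Lemma 3.** *Add $\sigma/(t-\tau)$ to the pairing $\langle\mathsf R_\tau,\mathsf L_t\rangle$. Then all pairings among $\mathsf R,\mathsf L,\psi_0,\delta_*$ equal the unmodified pairings obtained after the substitutions*
$$\mathsf R_t\to\frac{H(v_t)}{d(v_t)}\,\delta_{v_t},\qquad\mathsf L_t\to\frac{1}{H(v_t)d(\check v_t)}\,\delta_{\check v_t}.$$

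*Proof.* Let $|u'|\le\rho$. In $\langle\mathsf R_t,\delta_{u'}\rangle$ the only pole inside the circle is $v_t$, which gives the first substitution.

In $\langle\mathsf L_t,\delta_{u'}\rangle$ we move the contour outwards. The pole $\check v_t$ gives the second substitution, and the pole $\check u'$ gives the additional term
$$\frac{\sigma\,d(u')}{H(u')(t-s(u'))}.\tag{3.10}$$
This term is absent when the second argument is $\delta_*$ or $\delta_{\check v_\tau}$.

Integrating (3.10) against a density $g$ on the circle yields $\frac\sigma{2\pi i}\oint\frac{g}{H}\frac{ds}{t-s}$ over the ellipse. For $\psi_0(z)$ and $\mathsf L_\tau$, the quotient $g/H$ equals $M_{\rm l}e^{-zs}$ and $M_{\rm l}/(M_{\rm r}(\tau-s))$, respectively. Both are holomorphic inside the ellipse, so the integral vanishes.

In $\langle\mathsf R_\tau,\mathsf L_t\rangle$ we substitute $\mathsf R_\tau$ first. Then (3.10) at $u'=v_\tau$ contributes $-\sigma/(t-\tau)$, which cancels the added term. ∎

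## 4. Application to Wilson RMT

The *microscopic spectrum* is the spectrum of $nD$, with the vague topology. Our variables are half those of [4]. Its unquenched law is obtained by weighting with $\prod_{f=1}^{N_{\rm f}}\det(D+m_f/n)$ and normalizing. The $m_f$ are quark masses for $D_{\rm W}$ and axial masses for $D_5$. This law need not be positive.

For $D_5$ we put
$$\tilde\psi(x)=\beta_{\rm l}(x)-\beta_{\rm r}(x).\tag{4.1}$$
For $D_{\rm W}$, let $w$ have Laplace transform $1/M$. We distinguish complex eigenvalues in the upper half-plane, real r-modes and real l-modes:
$$\begin{aligned}\tilde\psi_{\rm c}(z)&=-2i\,w(2\operatorname{Re}z)\,\psi(\bar z),\\ \tilde\psi_{\rm r}(x)&=\beta_{\rm r}(x)-\int_x^\infty w(x+y)\psi(y)\,dy,\\ \tilde\psi_{\rm l}(x)&=-\beta_{\rm l}(x)+\int_{-\infty}^xw(x+y)\psi(y)\,dy.\end{aligned}\tag{4.2}$$
We add $1_{x<y}\,w(x+y)$ to the pairing $\langle\tilde\psi_{\rm r}(x),\tilde\psi_{\rm l}(y)\rangle$, keeping antisymmetry.

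If $F$ vanishes at $1$ or $-1$, the pairings are defined as the limits given in Appendix C. In the Pfaffian below, each variable occurs in one $\tilde\psi$ and otherwise only in an entire function. The Pfaffian is therefore a well-defined distribution.

**Theorem 2.** *Let the Wilson term be admissible. Let $N_{\rm f}\ge0$ be even, and let the masses be distinct with $Z_{N_{\rm f}}(-m)\neq0$.*

1. *The unquenched law of the microscopic spectrum converges weakly. The limit depends on $(\nu,A,B)$ only through $F$ up to a constant factor.*
2. *The correlation functions of the limit are*
$$R_k(z_1,\dots,z_k)=\frac{\big\langle\psi(z_1)\tilde\psi(z_1)\cdots\psi(z_k)\tilde\psi(z_k)\,\psi(-m_1)\cdots\psi(-m_{N_{\rm f}})\big\rangle}{\big\langle\psi(-m_1)\cdots\psi(-m_{N_{\rm f}})\big\rangle},\tag{4.3}$$
*where $\tilde\psi(z_i)$ is chosen according to the type of $z_i$. In the subcritical case these are also the vague limits of the correlation functions at finite $n$.*
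3. *For $N_{\rm f}=0$ the same limit law holds for every bi-unitarily invariant $W$ with the following property. If $\mu_1\le\mu_2\le\cdots$ are the singular values of $nW$, then $(\mu_j^{-2})_j$ has the same limit in law in $\ell^1$ as in the Gaussian case.*

### 4.1 Subcritical Wilson terms

Let $\varphi$ be smooth and compactly supported. For $D_{\rm W}$ it may depend on the mark. The correlation functions are generated by
$$\mathcal G_n(\varphi)=\mathbb E\prod_{z\in\operatorname{spec}nD}(1+\varphi(z))\prod_f\det(D+m_f/n).$$

**Step 1: reduction to finitely many blocks.** Apply Theorem 1. Write the factor of each $2\times2$ block as $1+[\varphi(z)+\varphi(z')+\varphi(z)\varphi(z')]$ and expand. Each order in $\varphi$ involves finitely many brackets. The terms with $j$ brackets equal $\binom pj$ times the term for the first $j$ blocks.

Condition on the Haar columns belonging to these blocks and to the $\nu\times\nu$ block. Apply Theorem 1 backwards to the other $p'=p-j$ blocks. They recombine into a matrix $D'$ of index zero, whose diagonal blocks $A',B'$ are corners of $\tilde A,\tilde B$. It enters through $k=2j+\nu+N_{\rm f}$ characteristic polynomials. Their arguments are the eigenvalues of the selected blocks and the points $-m_f/n$. The remaining part of $\mathcal O$ is
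$$2\|AX\|_2^2-\|A_c\|_2^2-\sum a_i^2$$
plus the corresponding expression for $B$.

**Step 2: the limit.** When $n\|AX\|_2^2$ stays bounded,
$$\det(1+uA')=\det(1+uA)\det\big(X^\dagger(1+uA)^{-1}X\big)\to F_{\rm r}(u).$$
The same holds for $B'$. Thus Lemma 1 and (3.4) apply to $D'$, with the function $F_0$.

In each selected $2\times2$ block, one eigenvalue is $O(1/n)$ and the other is $a_i+b_i+O(1/n)$. The variable $\lambda=n^2|W_{ii}|^2$ ranges over a set of measure $O(1+n|a_i|+n|b_i|)$. All polynomial factors can be absorbed in the $\varepsilon$-terms. By (3.3), after integration over the $\lambda$'s the integrand is at most $Ce^{Y_A+Y_B}$, with the independent variables of Lemma 2. We may therefore pass to the limit and obtain the weights of Section 3.2.

Collect $\binom pj$, $C_{p',p'}^{-1}$, $N_k\prod_{i<k}i!$ and the powers of $n$ from rescaling. Up to a factor independent of $j$, the result is $c_j/j!$ with
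$$c_j=\sigma^{p'k}\,n^{-p'(p'-1)-p'k-k(k-1)/2}\prod_{i<p'}i!\prod_{i<p'+k}i!.$$
We have $c_{j+1}/c_j=\sigma^kn^{-k-1}(p'+k)!/(p'-1)!\to\sigma^\nu$. For odd $\nu$, the sign $\sigma^j$ is canceled by inserting $\delta_*$ in (3.5).

Using (3.6), we find that a multiple of $\mathcal G_n(\varphi)$ converges, order by order in $\varphi$, to
$$\Big\langle e^{\Theta}\,\prod_f\psi_0(-m_f)\,\prod_{i=0}^{\nu-1}\Big[\int(1+\varphi)\,\psi_0\,\partial^iw_{\rm l}\Big]\,\delta_*\Big\rangle,\tag{4.4}$$
$$\Theta=\iint\Omega(z,z')\big[\varphi(z)+\varphi(z')+\varphi(z)\varphi(z')\big]\psi_0(z)\psi_0(z').$$
Products are exterior products, and $\delta_*$ is present only for odd $\nu$.

**Step 3: the Pfaffian.** Let $G(z,z')=\Omega(z,z')-\Omega(z',z)$ and $\chi(z)=\int G(z,z')\psi_0(z')$. Then
$$\Theta=\int\varphi\,\psi_0\,\chi+\frac12\iint\varphi(z)\varphi(z')G(z,z')\psi_0(z)\psi_0(z').$$
By the expansion of a Pfaffian in pairings, we may omit the second term if we add $-G(z,z')$ to $\langle\chi(z),\chi(z')\rangle$. Likewise, we may replace the square brackets in (4.4) by $E_i=\int\psi_0\,\partial^iw_{\rm l}$ if we add $-\partial^iw_{\rm l}(y)$ to $\langle E_i,\chi(y)\rangle$. For $D_{\rm W}$ this last term concerns only real l-modes. Hence the limiting $k$-point function is proportional to
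$$\Big\langle\prod_{i=1}^k\psi_0(z_i)\chi(z_i)\,\prod_f\psi_0(-m_f)\;E_0\cdots E_{\nu-1}\,\delta_*\Big\rangle.\tag{4.5}$$

By (3.7) and (3.8), the parts of $\chi(x)$ containing $T$ are
$$\sigma\int_{\operatorname{Re}t=-c}\frac{dt}{2\pi i}\frac{e^{tx}\,\mathsf R_t}{M_{\rm r}(t)}\qquad\text{and}\qquad-\sigma\int_{\operatorname{Re}t=c}\frac{dt}{2\pi i}\frac{e^{tx}\,\mathsf L_t}{M_{\rm l}(t)}.$$
Their added pairing is exactly that of Lemma 3. We may therefore replace them by $\sigma\beta_{0,\rm r}(x)$ and $-\sigma\beta_{0,\rm l}(x)$. The other terms of (3.7) give the rest of (4.2) and the added term stated after it.

**Step 4: the zero modes.** The density of $E_i$ is $s^iH$. Including its added pairing, $-E_i$ is the coefficient of $\tau^{-i-1}$ in $\mathsf R_\tau$. By Lemma 3 it may be replaced by a combination of derivatives of $\delta_v$ at $v=0$. The highest order is $i$, with a nonzero coefficient independent of $F$.

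The product (3.5) is divisible by the Vandermonde determinant of these $\nu$ variables. Up to a constant, $E_0\cdots E_{\nu-1}\delta_*$ therefore multiplies the integrand in the other $2m$ variables by
$$\sigma^{\nu m}\prod_{i=1}^{2m}u_i^\nu,$$
because $S(u,0)=-\sigma u$ and $S(u,u_*)=1/u_*$. This turns $\psi_0$ into $\psi$ and $\beta_0$ into $\sigma^\nu\beta$. Since $m=k+N_{\rm f}/2$, the signs depending on $k$ cancel.

For $\nu<0$, the $E_i$ are built from $w_{\rm r}$ and are the coefficients of $\mathsf L_t$ at infinity. Then $S(u,\infty)=-1/u$ gives the same factor. Dividing by the case $k=0$ shows that the correlation functions converge to (4.3).

### 4.2 Arbitrary Wilson terms

Appendix B proves the weak convergence in parts 1 and 3. It also shows that correlation functions pass to these limits, so part 2 holds in the subcritical case.

Appendix B further shows that the limit is unchanged if a limiting eigenvalue $\alpha\ne0$ of $A$ is traded for an eigenvalue $1/\alpha$ of $B$, with $\nu\to\nu+1$. This move and its inverse change $F$ by a constant, since
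$$1+\alpha u=\alpha u\,\big(1+(\alpha u)^{-1}\big).$$
After finitely many moves, $F_{\rm r}$ has no zero in $|u|\le1$ and $F_{\rm l}$ has none in $|u|<1$. By Liouville's theorem this factorization of $F$ is unique. This completes part 1.

If $F(\pm1)\ne0$, the new Wilson term is subcritical. As (4.3) is invariant under multiplying $F$ by a constant, part 2 follows. Otherwise replace $B$ by $(1-\varepsilon)B$. As $\varepsilon\to0$, the limit laws converge by Appendix B, and the kernels converge by Appendix C. ∎

### 4.3 The universality class of the Gaussian model

If $\|A\|,\|B\|\to0$, then
$$F(u)=u^\nu\exp\big(\kappa_{\rm r}u+\kappa_{\rm l}u^{-1}-\gamma_{\rm r}u^2-\gamma_{\rm l}u^{-2}\big),\tag{4.6}$$
where $\kappa_{\rm r}=\lim\operatorname{tr}A$ and $\gamma_{\rm r}=\frac12\lim\operatorname{tr}A^2$, and similarly for $B$. The model of [4] has $\kappa_{\rm r/l}=(\widehat m_6\pm\widehat\lambda_7)/2$ and $\gamma_{\rm r}=\gamma_{\rm l}=\widehat a^2$.

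In the quenched case, conditioning extends Theorem 2 to random blocks that are independent of $W$ and satisfy (3.1) in probability. Thus (4.6) covers Wigner blocks of finite variance, scaled by $1/n$. It also covers a traceless deterministic lattice Laplacian scaled by $n^{-1/2}$.

**Corollary.** *For an admissible Wilson term, the quenched limit of $D_{\rm W}$ equals a limit with $F$ of the form (4.6) if and only if $\|A\|,\|B\|\to0$.*

*Proof.* Only necessity remains. By (4.3), the density of complex eigenvalues is
$$4y\,w(2x)\,Z_2(x+iy,x-iy).$$
The last factor is entire and of exponential type in $x$. For (4.6), $w$ is a Gaussian or a point mass, so the density has Gaussian decay in $x$.

If the norms do not both tend to zero, $M$ has a real zero. Then $w$ is a convolution with a one-sided exponential, and $w(x)\ge C^{-1}e^{-C|x|}$ on a half-line. A nonzero entire function of exponential type cannot have Gaussian decay on a half-line. It therefore suffices to show that $Z_2\not\equiv0$.

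By (3.4), $Z_2\equiv0$ would force the symmetrization of $F(u)F(v)S(u,v)$ under $u\to\check u$ and $v\to\check v$ to vanish. But this symmetrization has a pole at $v=u$ with residue proportional to $F(u)F(\check u)$. ∎

## 5. Conclusions

The Pfaffian factorization of [4] holds in the microscopic limit for every Wilson term of the $\epsilon$-regime. The index, the mass shifts and the lattice spacing are replaced by one function $F$. Its zeros record the eigenvalues of order one of $A$ and $B$, and the Gaussian class is the case without zeros.

Our proof requires a bi-unitarily invariant $W$, and a Gaussian $W$ in the unquenched case. We have not treated a matrix $W$ with general independent entries together with fixed $A$ and $B$.

## Appendix A. Uniform bounds

### A.1 Proof of Lemma 1

Let $Q$ be a $k\times k$ complex Gaussian matrix with variance $1/n$, and let $P_A(Q)=\prod_{\alpha\in\operatorname{spec}A}\det(\alpha+Q)$. Write the determinants as Grassmann integrals, average over $W$, and decouple the quartic term as in [15]. This gives
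$$I:=\sigma^{qk}\,\mathbb E\prod_f\det(D-z_f)=\mathbb E\,P_A(Q-z)P_B(Q^\dagger-\sigma z).$$
Note that $N_k=\mathbb E|\det Q|^{2p}$. In Gaussian integrals of polynomials, $Q$ and $Q^\dagger$ may be shifted independently.

By (3.2) and the maximum principle, $|\det(\lambda+A)|\le C\max(|\lambda|,\frac12)^p$. Weyl's inequalities then give
$$|P_A(Q)|\le C\prod_f\max(t_f,\tfrac12)^p,$$
where the $t_f$ are the singular values of $Q$. For $x\ge0$ and $t_x=(x+\sqrt{x^2+4})/2$,
$$2\log\max(t,\tfrac12)+1-(t-x)^2\le\ell_+(x)-\tfrac16(t-t_x)^2.\tag{A.1}$$
For $t\ge\frac12$, the left side has maximum $\ell_+(x)$ at $t_x$ and second derivative at most $-2$. For $t<\frac12$, use $1-2\log2<-\frac13$ and $|t_x-x|\le1$.

Shift $Q$ by $z$ and apply von Neumann's trace inequality. The singular values have density proportional to $\Delta(t^2)^2\prod t_fe^{-nt_f^2}$. Hence (A.1) gives, for $|z_f|\le3$,
$$\mathbb E|P_A(Q-z)|^2\le CN_k\,(1+\sqrt n\|z\|)^{k(k-1)}\,e^{n\sum\ell_+(|z_f|)}.\tag{A.2}$$
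For $\sigma=1$, the Cauchy–Schwarz inequality now yields (3.3).

For $\sigma=-1$, write $z=x+iy$ and shift $(Q,Q^\dagger)$ by $(x/2,-x/2)$. The weight changes by a phase times $e^{n\operatorname{tr}x^2/4}$. Moreover,
$$\|Q\|_2^2=\tfrac12\|Q-x/2\|_2^2+\tfrac12\|Q+x/2\|_2^2-\tfrac14\operatorname{tr}x^2.$$
Cauchy–Schwarz gives
$$|I|^2\le e^{n\operatorname{tr}x^2}\;\mathbb E|P_A(Q-iy)|^2\;\mathbb E|P_B(Q^\dagger+iy)|^2,$$
and (3.3) follows from (A.2).

For arguments $z/n$, a full shift gives
$$I=e^{o(1)}\,\mathbb E\,P_A(Q)P_B(Q^\dagger)\,e^{-\operatorname{tr}z(Q^\dagger+\sigma Q)}.$$
By (A.1), the region $\max|t_f-1|>\delta$ contributes $o(N_k)$ for each $\delta>0$. As $Q^\dagger$ approaches a unitary matrix $U$, we have $P_A(Q)P_B(Q^\dagger)/|\det Q|^{2p}\to\det F(U)$. The polar decomposition gives the limit. ∎

### A.2 Proof of Lemma 2

The group ${\rm U}(p)$ satisfies a logarithmic Sobolev inequality with constant $6/p$ [16]. By [17], this implies $\|g-\mathbb Eg\|_{L^m}\le C\sqrt{m/p}\,\|\nabla g\|_{L^m}$ for $m\ge2$. The gradients of $\|AX\|_2$ and $\|A_c\|_2$ are bounded by $\|A\|$ and $2\|AX\|_2$. Together with the second moments, this gives for all $k\le p$
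$$\begin{aligned}\sqrt p\,\big\|\|AX\|_2\big\|_{L^m}&\le\sqrt k\,\|A\|_2+C\sqrt m\,\|A\|,\\ p\,\big\|\|A_c\|_2\big\|_{L^m}&\le C\big(\sqrt k\,|\operatorname{tr}A|+(k+\sqrt{km})\|A\|_2+m\|A\|\big).\end{aligned}\tag{A.3}$$

Taking a block diagonal part does not increase the trace of a convex function. Also $\ell_+(a)+a^2/2\le2|a|+|a|^3/12$. Therefore
$$\frac Yn\le\begin{cases}\|AX\|_2^2+\varepsilon\operatorname{tr}|A_c|,&\sigma=-1,\\-\|AX\|_2^2+(2+\varepsilon)\operatorname{tr}|A_c|+\frac12\operatorname{tr}A_c^2+\frac1{12}\operatorname{tr}|A_c|^3,&\sigma=+1.\end{cases}$$

Let $\|A\|\le\theta<1$, and take $\varepsilon$ so small that $\theta'=2\theta-\theta^2+\varepsilon<1$. Split $A=A_1+A_2$, where $A_1$ contains the eigenvalues of modulus above $\delta$. Its spectral projection $\Pi$ has bounded rank $r$. Put $O=X^\dagger\Pi X$. Then
$$\operatorname{tr}|X^\dagger A_1X|\le\operatorname{tr}X^\dagger|A_1|X,\qquad\operatorname{tr}|X^\dagger A_1X|^m\le\theta^m\operatorname{tr}O^m.$$
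The terms in $A_1$ are thus at most $\theta'\operatorname{tr}(O+O^2/2+O^3/3)$. It follows that
$$Y\le-n\theta'\log\det(1-O)+Cn\big(\|A_2X\|_2^2+\|X^\dagger A_2X\|_2\big).$$

The determinant is a product of independent ${\rm Beta}(p-r-i,r)$ variables, $0\le i<k$. Hence $\mathbb E\det(1-O)^{-\lambda n}$ is bounded for each $\lambda<1$. By (A.3), the last term has a bounded exponential moment of any prescribed order once $\delta$ is small. Hölder's inequality finishes the proof. ∎

## Appendix B. Convergence of the characteristic polynomial

**Singular values.** Let $\mathbb E'$ be the Gaussian average reweighted by $\prod\mu_j^{2N_{\rm f}}$. It is the Laguerre ensemble of index $\nu'=\nu+N_{\rm f}$, so its smallest singular values converge jointly in law [18]. Deleting $j$ rows, interlacing, and the mean of an inverse Wishart matrix give
$$\mathbb E'\sum_{i>j}\mu_i^{-2}\le\frac{p-j}{n(j+\nu')}.$$
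Hence $(\mu_j^{-2})$ converges in law in $\ell^1$. In part 3 of Theorem 2 this is the hypothesis.

Under $\mathbb E'$, the conditional density of $\mu_1,\dots,\mu_K$ given the others is proportional to
$$\Delta(\mu^2)^2\prod_{i\le K}\mu_i^{2\nu'+1}e^{-\mu_i^2/n}\prod_{j>K}(1-\mu_i^2/\mu_j^2)^2$$
on $0<\mu_1<\dots<\mu_K<\mu_{K+1}$. This is continuous in the $\ell^1$ tail. The limiting conditional law therefore has a density, too.

**Expansion.** Let $\hat A=n\tilde A+\xi$ and $\hat B=n\tilde B+\xi'$ in the singular basis of $W$, and let $\mathcal N$ index the zero modes. With $\mu_I=\prod_{i\in I}\mu_i$, the Cauchy–Binet formula gives
$$f_n(\xi,\xi'):=\frac1{\prod\mu_j^2}\det\begin{pmatrix}\hat A&nW\\-nW^\dagger&\hat B\end{pmatrix}=\sum_{|I|=|J|}\frac{\det\hat A_{I,J}\,\det\hat B_{J\cup\mathcal N,I\cup\mathcal N}}{\mu_I\mu_J}.\tag{B.1}$$

Fix $m\ge2$, keep $\xi,\xi'$ bounded, and condition on $\mu$. For $|I|=k$ we have $|\det\hat A_{I,J}|\le(\|\hat A_{I,J}\|_2^2/k)^{k/2}$. By (A.3), the numerator in (B.1) has $L^m$ norm at most $C^{k+1}k!$.

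Fix $k$ and $L=I\cap J$. Conjugating $\hat A$ by independent uniform phases multiplies the different terms by different monomials of degree at most $2k$. For such polynomials, hypercontractivity [19] bounds the $L^m$ norm by $(m-1)^k$ times the $L^2$ norm. With Minkowski's inequality we obtain
$$\|f_n\|_{L^m}\le\sum_kC^{k+1}k!\sum_L\mu_L^{-2}\Big(\sum_{\substack{I\cap J=L\\|I|=|J|=k}}\mu_{I\setminus L}^{-2}\mu_{J\setminus L}^{-2}\Big)^{1/2}\le\sum_k\frac{C^{k+1}k!}{x_k^k}\prod_j\Big(1+\frac{2x_k}{\mu_j^2}\Big)\tag{B.2}$$
for any $x_k>0$. The last step uses $y+\sqrt{1+2y}\le1+2y$.

If $\sum\mu_j^{-2}<\infty$, the product is $e^{o(x_k)}$. The series then converges when $x_k$ is a large multiple of $k+1$. By Cauchy's formula, the same bounds hold for suprema over compact sets.

**Convergence.** Along subsequences we may assume that $(\mu_j^{-2})$ converges almost surely and has a summable majorant. By dominated convergence in (B.2), the terms with $I\cup J\not\subset\{1,\dots,K\}$ are negligible as $K\to\infty$, uniformly in $n$. The other terms converge in law by Section 3.2. Thus $f_n$ converges in law to a random entire function $f$. The same truncation shows that the law of $f$ depends continuously on $(F_{\rm r},F_{\rm l})$.

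Fix a non-real $z$. Then $f(-z,-\sigma z)$ is a polynomial in $\mu_1^{-1},\dots,\mu_K^{-1}$. As $K\to\infty$, its constant term tends in probability to $\det\hat B_{\mathcal N,\mathcal N}\ne0$. Since $\mu_1,\dots,\mu_K$ have a conditional density, $f(-z,-\sigma z)\neq0$ almost surely. By Hurwitz's theorem the microscopic spectra converge.

For the marks, take a small disc around a real zero. The number of r-eigenvalues in it equals the number of zeros of $f_n(-z+i\eta,-z-i\eta)$ in its upper half, for a small $\eta>0$ independent of $n$. By Hurwitz's theorem, $f$ has no zero with $\operatorname{Im}\xi>0>\operatorname{Im}\xi'$. Hence this number converges as well.

**Dynamical quarks.** Let $N_{\rm f}>0$. The unquenched law is $\mathbb E'$ weighted by $\prod_jf_n(m_j,\sigma m_j)$. Since $\mathbb E\det(WW^\dagger)^k\sim{\rm const}\cdot n^{\nu k}N_k$, Lemma 1 shows that its normalization has a nonzero limit.

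Put $\Psi_x=\prod_j(1+x/\mu_j^2)^{N_{\rm f}}$. The bound (3.3) at $A=B=0$ gives $\mathbb E'\Psi_x\le Ce^{C\sqrt x}$ for $1\le x\le9n^2$.

The density of the ordered singular values is multivariate totally positive of order two, so increasing functions of them are positively correlated [20]. The weight $\prod(\mu_j^2+x)^{N_{\rm f}}$ is increasing and $\Psi_x$ is decreasing. Therefore
$$\mathbb E'\big[\Psi_x1_{\Psi_x>t}\big]\le\mathbb E'[\Psi_x]\;\mathbb P(\Psi_x>t),$$
where $\mathbb P$ is the quenched law. So each $\Psi_x$ is uniformly integrable.

Take $x_k=\max(k,1)^2$ in (B.2), where $k\le p$. The series converges in $L^{N_{\rm f}}(\mathbb E')$, uniformly in $n$. Choosing $m>N_{\rm f}$ shows that $\sup|f_n|^{N_{\rm f}}$ over any compact set is uniformly integrable. Hence the unquenched laws converge.

**Correlation functions.** For $N_{\rm f}>0$, Jensen's formula bounds the number $\mathcal K$ of eigenvalues in a disc by $2^{\mathcal K}|f_n(m_1,\sigma m_1)|\le\sup|f_n|$, with the supremum over a larger compact set. So the weight times any power of $\mathcal K$ is uniformly integrable.

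For $N_{\rm f}=0$, convergence of all correlation functions bounds all moments of $\mathcal K$. In both cases, the limits of the correlation functions are the correlation functions of the limit law. The same argument applies to the limit $\varepsilon\to0$ in Section 4.2.

**Duality.** Take $W$ Gaussian and $A$ diagonal, with an eigenvalue $\alpha_n\to\alpha\ne0$. Let $\omega$ be the corresponding row of $W$. A Schur complement removes this row, produces the factor $\alpha_n+\xi/n$, and replaces $B$ by
$$B+t\,\omega^\dagger\omega,\qquad t=(\alpha_n+\xi/n)^{-1}.$$

The function (B.1) of the reduced matrix is affine in $t|\omega|^2$, and its values at $t|\omega|^2=0$ and $1$ obey the bounds above. We may therefore replace $t$ by $1/\alpha$ without changing the limit.

The row $\omega$ is independent of the other rows, and $\omega(1+uB)^{-1}\omega^\dagger\to1$ in probability for small $u$. Hence
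$$\det\big(1+u(B+\omega^\dagger\omega/\alpha)\big)\to(1+u/\alpha)F_{\rm l}(u).$$
This is the move used in Section 4.2.

## Appendix C. The kernels when $F(1)F(-1)=0$

Factor $F$ as in Section 4.2 and replace $F_{\rm l}(u)$ by $F_{\rm l}((1-\varepsilon)u)$. We show that all pairings converge as $\varepsilon\to0$. The convergence is locally uniform in the arguments of $\psi$ and distributional in those of $\tilde\psi$. For $\langle\psi,\psi\rangle$ it follows from the definition of $Z_2$.

**The matrix $D_5$.** Both contours lie in $\operatorname{Re}v>0$, where $S(v,v')$ is regular. The zeros of $F(\check v)$ are real, and none lies between the two contours. We can therefore deform $\mathcal C_{\rm l}-\mathcal C_{\rm r}$ into two fixed arcs joining $0$ and $\infty$ in the open first and fourth quadrants. We choose them to cross the unit circle transversally at $e^{\pm i\pi/4}$, and to follow $\operatorname{Re}s=-1$ near $0$ and $\operatorname{Re}s=1$ near $\infty$. On these arcs $1/F(\check v)$ converges with a uniform polynomial bound. Hence $\langle\tilde\psi,\tilde\psi\rangle$ converges.

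In $\langle\psi(z),\tilde\psi(x)\rangle$, first move the $u$-contour to the unit circle. The deformation then crosses the pole $v=\check u$. Its residue is $\pm\frac1{2\pi i}\int e^{(x-z)s}ds$ over a fixed segment, which does not depend on $F$. The remaining double integral has only integrable singularities, and it converges.

**The matrix $D_{\rm W}$.** By Step 4 of Section 4.1, each kernel is a fixed polynomial in the pairings of (4.5). The weights $w_{\rm l}$ and $w$ converge weakly, with bounded exponential moments of order $3/2$. So the added pairings converge.

Fix $\rho_0<1$ such that $F_{\rm r}$ has no zero in $|u|\le1/\rho_0$. The densities on the circle are $F_0e^{-zs}$, $s^iH(u)$, $s^i/H(\check u)$ and
$$H(u)\int_0^\infty w_{\rm r}(x+\tau)e^{-s\tau}d\tau,\qquad\frac1{H(\check u)}\int_0^\infty w_{\rm l}(x-\tau)e^{s\tau}d\tau,\qquad F_0(u)\int_x^{\pm\infty}w(x+y)e^{-sy}dy.$$
Only the last two need care. Each of these integrals converges uniformly in $\varepsilon$ on a half-plane containing $|\operatorname{Re}s|\le1$. On the opposite half-plane, continue it as the full Laplace transform minus the integral over the other half-line. The full transform contributes $\pm e^{sx}/F_0(\check u)$, which has no pole in $\rho_0\le|u|<1$.

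All densities are thus holomorphic in this annulus, and they converge on $|u|=\rho_0$. Since $S$ is regular in the open bidisc, we may shrink all contours to this circle and let $\varepsilon\to0$.

## References

1. P. H. Damgaard, K. Splittorff, J. J. M. Verbaarschot, Phys. Rev. Lett. 105 (2010) 162002.
2. G. Akemann, P. H. Damgaard, K. Splittorff, J. J. M. Verbaarschot, *Spectrum of the Wilson Dirac operator at finite lattice spacings*, arXiv:1012.0752.
3. G. Akemann, T. Nagao, *Random matrix theory for the Hermitian Wilson Dirac operator and the chGUE–GUE transition*, arXiv:1108.3035.
4. M. Kieburg, *Mixing of orthogonal and skew-orthogonal polynomials and its relation to Wilson RMT*, arXiv:1202.1768.
5. K. Splittorff, J. J. M. Verbaarschot, Phys. Rev. D 84 (2011) 065031.
6. M. Kieburg, J. J. M. Verbaarschot, S. Zafeiropoulos, arXiv:1109.0656 and arXiv:1307.7251.
7. M. Kieburg, A. Mielke, K. Splittorff, *Universal broadening of zero modes: a general framework and identification*, arXiv:1902.01733.
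8. G. Alpan, R. Kozhan, *Hermitian and non-Hermitian perturbations of chiral Gaussian β-ensembles*, arXiv:2109.13982.
9. Harish-Chandra, Amer. J. Math. 79 (1957) 87; C. Itzykson, J.-B. Zuber, J. Math. Phys. 21 (1980) 411.
10. G. Olshanski, A. Vershik, Amer. Math. Soc. Transl. (2) 175 (1996) 137; D. Pickrell, Pacific J. Math. 150 (1991) 139.
11. M. Kieburg, J. Phys. A 45 (2012) 095205.
12. A. Borodin, E. M. Rains, J. Stat. Phys. 121 (2005) 291.
13. Y. V. Fyodorov, H.-J. Sommers, J. Math. Phys. 38 (1997) 1918.
14. J. R. Stembridge, Adv. Math. 83 (1990) 96.
15. E. V. Shuryak, J. J. M. Verbaarschot, Nucl. Phys. A 560 (1993) 306.
16. E. S. Meckes, M. W. Meckes, *Spectral measures of powers of random matrices*, arXiv:1210.2681.
17. S. Aida, D. Stroock, Math. Res. Lett. 1 (1994) 75.
18. P. J. Forrester, Nucl. Phys. B 402 (1993) 709.
19. F. B. Weissler, J. Funct. Anal. 37 (1980) 218.
20. S. Karlin, Y. Rinott, J. Multivariate Anal. 10 (1980) 467.
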